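\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathbf{M}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Ultra-Resilient Superimposed Codes:\\ A Short Proof of Near-Optimal Elongation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ultra-resilient superimposed code is a family of $n$ binary codewords with the following guarantee. Take any $k$ codewords, single one out, and shift the others cyclically in any way. Then, on a prefix whose length depends on $k$, less than an $\alpha$ fraction of the 1's of the chosen codeword meet or are adjacent to a 1 of the others. The length of this prefix is the elongation of the code, and the same code must serve every $k$. De Marco and Kowalski proved that elongation $O(k^2\alpha^{-2-\epsilon}\log n)$ is achievable by a polynomial-time Las Vegas algorithm.

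We give a short proof of their theorem, using a different random matrix. The rows are grouped into blocks whose length doubles from one stage to the next, and every codeword has exactly one 1 in every block. The analysis consists of two counting arguments and a union bound. It covers all $n\ge2$ and $0<\alpha\le1$, and it replaces the factor $\alpha^{-\epsilon}$ by a polylogarithm in $1/\alpha$.
\end{abstract}

\section{Introduction}

\emph{Superimposed codes} go back to the work of Kautz and Singleton~\cite{KS}. Such a code is a binary matrix in which, among any $k$ columns, each column has a 1 in some row where the other $k-1$ have 0's. These codes are a standard tool in group testing, information retrieval and multiple-access communication. In the last setting, a column is the transmission schedule of a station, and a row with a single 1 is a successful transmission.

The classic guarantee needs the columns to be aligned and $k$ to be fixed in advance. Stations that wake up independently meet neither condition. To handle this, De Marco and Kowalski~\cite{DK} introduced \emph{Ultra-Resilient Superimposed Codes} (URSC), constructed them with near-optimal parameters, and applied them to beeping networks and contention resolution. The analysis of their construction is long and technical. The aim of this paper is to obtain the same theorem by an argument that can be checked in a few minutes.

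\subsection{Our contributions and comparison with previous works}

Informally, an $(n,\alpha)$-URSC of elongation $\tau$ has $n$ codewords and behaves as follows when $k$ of them are superimposed with arbitrary cyclic shifts. In its rows $0,\dots,\tau(n,k)$, each of the $k$ codewords keeps more than a $1-\alpha$ fraction of its 1's \emph{isolated}: the other codewords have 0's in that row and in both neighboring rows. This must hold for all $2\le k\le n$ at once. The formal statement is Definition~\ref{def:ursc}. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:construction}, is the following.

\begin{quote}
\emph{A Las Vegas algorithm, running in time polynomial in $n$ and $1/\alpha$, constructs an $(n,\alpha)$-URSC of elongation $O\big(\frac{k^2}{\alpha^2}\log^2\frac2\alpha\,\log\frac n\alpha\big)$. For every fixed $\epsilon>0$, this is $O\big(\frac{k^2}{\alpha^{2+\epsilon}}\log n\big)$.}
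\end{quote}

\noindent
The second bound is that of the main theorem of De Marco and Kowalski~\cite[Theorem~1]{DK}. We do not use any result of~\cite{DK}, nor the assumption $\alpha>e^{-k}$ made in the analysis there. We also show that our matrix can be cut or padded to any length (Theorem~\ref{thm:length}), which gives the length-parameterized version~\cite[Theorem~2]{DK}.

\paragraph*{Earlier constructions and bounds.}
For aligned codewords and known $k$, length $\Omega(\min\{n,k^2\log_k n\})$ is necessary~\cite{DR,F}, and Porat and Rothschild~\cite{PR} achieve length $O(k^2\log n)$ in deterministic polynomial time. For arbitrary wake-up times and unknown $k$, De Marco, Kowalski and Stachowiak~\cite{DKS} proved the existence of schedules with latency $O(k^2\log n)$, using transmission rates that decrease polynomially. Their result is not constructive and asks for only one success per station. A construction of codes tolerating shifts and noise, based on the Moser--Tardos algorithm, is described in the report of a talk by Vaccaro~\cite[Section~3.10]{Rep}; we know of no version of it whose performance adapts to an unknown $k$. Further related work is surveyed in~\cite{DK}.

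To our knowledge, the only previous proof of the theorem is the one in~\cite{DK}. There, the bit in row $r$ is set to 1 independently with probability $(\lfloor r/\ln n\rfloor+1)^{-1/2}$. For each $k$, a column is split into two segments, and two inequalities are verified: one compares the weights of the segments, and the other bounds collisions. This takes upper and lower estimates of several expectations, Chernoff bounds for weights and for collisions, three cases according to the shift, the rearrangement inequality, and an integral estimate.

\paragraph*{Technical novelty.}
Two changes make all of these steps unnecessary.
\begin{itemize}
\item \emph{Exactly one 1 per block.} Weights are now fixed numbers, so there is nothing to prove about them. Moreover, the number of 1's in an interval is bounded by counting the blocks that meet it. This bound holds for every outcome of the random choices and for every position of the interval, so all shifts are treated alike.
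\item \emph{Collisions are counted stage by stage.} The weight of a column doubles from one stage to the next, while two columns collide fewer than $12h$ times in every stage, where $h$ is the number of stages. This one condition, in which $k$ does not appear, implies the URSC property for all $k$.
\end{itemize}

Several ingredients come from earlier work. From~\cite{DK} we keep the inverse-square-root density of 1's, the idea of giving up an initial segment of the codeword, and the plan of sampling a matrix and testing a condition on pairs of columns. Codewords with one 1 per block, and the passage from pairwise intersections to $k$-tuples, are already in~\cite{KS}. Choosing one random slot in each of a sequence of growing windows is the window backoff rule studied by Bender et al.~\cite{BFHKL}. The tail estimate in Lemma~\ref{lem:random} is the textbook one for balls and bins~\cite[Chapter~5]{MU}.

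\section{Formal definition and notation}

The rows of a $t\times n$ binary matrix $\M$ are numbered $0,\dots,t-1$, and its columns are $\bc_1,\dots,\bc_n$. For a binary vector $\bx$, we write $|\bx|$ for its number of 1's and $\bx_I$ for its restriction to a set $I$ of rows. The operators $\vee$ and $\wedge$ act bitwise. For an integer $s$, the \emph{cyclic shift} $\bx(s)$ has in row $r$ the bit that $\bx$ has in row $(r+s)\bmod t$. The \emph{slipped vector} of $\bz$ is $\bz^*=\bz(-1)\vee\bz\vee\bz(1)$. Logarithms are to base~2.

\begin{definition}[Ultra-resilient superimposed code~\cite{DK}]\label{def:ursc}
Let $0<\alpha\le1$ and $t\ge n$. A $t\times n$ binary matrix is an \emph{$(n,\alpha)$-URSC of elongation $\tau$}, where $0\le\tau(n,k)<t$, if the following holds for every $2\le k\le n$. For every set $T$ of $k$ column indices, every $j\in T$, and every vector $\bz=\bigvee_{j'\in T\setminus\{j\}}\bc_{j'}(s_{j'})$ with arbitrary shifts $s_{j'}$,
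\begin{equation}\label{eq:ursc}
\big|(\bc_j\wedge\bz^*)_{[0,\tau(n,k)]}\big|<\alpha\,\big|(\bc_j)_{[0,\tau(n,k)]}\big| .
\end{equation}
\end{definition}

Observe that $\bz^*$ is simply the OR of $3(k-1)$ cyclic shifts of columns other than $\bc_j$, namely the vectors $\bc_{j'}(s_{j'}+d)$ with $j'\in T\setminus\{j\}$ and $d\in\{-1,0,1\}$.

\section{Construction of Ultra-Resilient Superimposed Codes}\label{sec:construction}

Section~\ref{sec:property} gives a condition on pairs of columns and shows that it is sufficient. Section~\ref{sec:random} defines the random matrix, Section~\ref{sec:satisfy} shows that it satisfies the condition, and Section~\ref{sec:algorithm} concludes the proof.

Fix $n\ge2$ and $0<\alpha\le1$. Let $g$ be the least positive integer such that
\begin{equation}\label{eq:g}
\alpha\,2^g\ge74g ,
\end{equation}
and let $h=\lceil\log n\rceil+g$. The rows are divided into $h$ consecutive intervals $I_1,\dots,I_h$, called \emph{stages}:
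\begin{center}
stage $I_i$ consists of $h2^i$ consecutive \emph{blocks}, each of $2^i$ consecutive rows.
\end{center}
Thus $|I_i|=h4^i$, and the first $m$ stages have $t_m=h(4+\dots+4^m)<2h4^m$ rows in total. The matrix has $t=t_h\ge n$ rows. We call it \emph{staged} if every column has exactly one 1 in every block, and hence exactly $h2^i$ ones in stage $I_i$. For $2\le k\le n$ we set
\[
\tau(n,k)=t_{\lceil\log k\rceil+g}-1 ,
\]
which is the last row of stage number $\lceil\log k\rceil+g\le h$.

\subsection{Stage Collision Property}\label{sec:property}

\begin{definition}[Stage Collision Property]
A staged matrix has the \emph{Stage Collision Property} if, for all column indices $j\ne j'$, all shifts $0\le s<t$ and all $1\le i\le h$,
\[
\big|(\bc_j\wedge\bc_{j'}(s))_{I_i}\big|<12h .
\]
\end{definition}

The next lemma allows $6k$ shifts. Only $3(k-1)$ are needed for the main theorem; the remaining ones are used in Section~\ref{sec:length}.

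\begin{lemma}\label{lem:sufficient}
Let $\M$ be a staged matrix with the Stage Collision Property, and let $2\le k\le n$. If $\by$ is the OR of at most $6k$ cyclic shifts of columns other than $\bc_j$ (a column may be used repeatedly), then
\[
\big|(\bc_j\wedge\by)_{[0,\tau(n,k)]}\big|<\alpha\,\big|(\bc_j)_{[0,\tau(n,k)]}\big| .
\]
In particular, $\M$ is an $(n,\alpha)$-URSC of elongation $\tau$.
\end{lemma}

\begin{proof}
Let $a=\lceil\log k\rceil$, so that $[0,\tau(n,k)]$ is the union of the first $a+g$ stages. In the first $a$ stages, $\bc_j$ has fewer than $2h2^a$ ones altogether. In each of the next $g$ stages, $\bc_j\wedge\by$ has at most $6k\cdot12h\le72h2^a$ ones, by the Stage Collision Property. Hence, by~\eqref{eq:g},
\[
\big|(\bc_j\wedge\by)_{[0,\tau(n,k)]}\big|<(2+72g)\,h2^a\le74g\,h2^a\le\alpha\,h2^{a+g}.
\]
The inequality follows, since $\bc_j$ has $h2^{a+g}$ ones in stage $I_{a+g}$ alone. Taking $\by=\bz^*$ gives~\eqref{eq:ursc}.
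\end{proof}

\subsection{Random construction}\label{sec:random}

\begin{definition}[Random staged matrix]\label{def:random}
For each column and each block, independently, choose one row of the block uniformly at random and put a 1 there. All other entries are 0.
\end{definition}

A shift may bring any part of one column, including its dense beginning, against stage $I_i$ of another. The following lemma shows that no part of a column has more than twice the density of stage $I_i$ over an interval of that length. It involves no probability.

\begin{lemma}\label{lem:window}
Let $1\le i\le h$, and let $W$ be a set of $h4^i$ cyclically consecutive rows. Every column of a staged matrix has at most $2h2^i$ ones in $W$.
\end{lemma}

\begin{proof}
It suffices to count the blocks that meet $W$. The stages before $I_i$ have $h(2^i-2)$ blocks in total. Every other block has at least $2^i$ rows, so at most $h2^i$ of them lie inside $W$. A block that meets $W$ without lying inside it contains the first or the last row of $W$, so there are at most two such blocks. The total is at most $h(2^i-2)+h2^i+2\le2h2^i$.
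\end{proof}

\subsection{Satisfying the Stage Collision Property}\label{sec:satisfy}

\begin{lemma}\label{lem:random}
A random staged matrix has the Stage Collision Property with probability at least $1-n^{-6}$.
\end{lemma}

\begin{proof}
Fix $j\ne j'$, $s$ and $i$, and condition on the column $\bc_{j'}$. Let $Z$ be the set of rows of $I_i$ in which $\bc_{j'}(s)$ has a 1. By Lemma~\ref{lem:window}, $|Z|\le2h2^i$.

Put $D=12h$. For any $D$ given rows of $Z$, the probability that $\bc_j$ has a 1 in all of them is $2^{-iD}$ if they lie in distinct blocks, and 0 otherwise. Using $D!\ge(D/e)^D$, we get
\[
\Pr\Big[\big|(\bc_j\wedge\bc_{j'}(s))_{I_i}\big|\ge D\Big]
\le\binom{|Z|}{D}2^{-iD}
\le\left(\frac{e|Z|}{D2^i}\right)^{D}
\le\left(\frac e6\right)^{D}
<2^{-12h}.
\]
The number of choices of $(j,j',s,i)$ is at most $n^2\cdot t\cdot h\le4^h\cdot2h4^h\cdot h\le2^{6h}$, because $n\le2^h$ and $2h\le2^h$. By the union bound, the property fails with probability at most $2^{-6h}\le n^{-6}$.
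\end{proof}

\subsection{The construction algorithm}\label{sec:algorithm}

\begin{algorithm}[ht]
\caption{Construction of an $(n,\alpha)$-URSC}\label{alg:main}
\KwIn{an integer $n\ge2$ and a number $0<\alpha\le1$}
Compute $g$ and $h$\;
\Repeat{$\M$ has the Stage Collision Property}{
  Draw a random staged matrix $\M$ (Definition~\ref{def:random})\;
}
\KwRet{$\M$}\;
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $n\ge2$ and $\alpha\in(0,1]$, the output of Algorithm~\ref{alg:main} is always an $(n,\alpha)$-URSC, with elongation
\[
\tau(n,k)=O\!\left(\frac{k^2}{\alpha^2}\,\log^2\frac2\alpha\,\log\frac n\alpha\right)
\qquad\text{for all }2\le k\le n .
\]
In particular, $\tau(n,k)=O\big(\frac{k^2}{\alpha^{2+\epsilon}}\log n\big)$ for every $\epsilon>0$, with a constant depending only on $\epsilon$. The running time is polynomial in $n$ and $1/\alpha$, both with probability at least $1-n^{-6}$ and in expectation.
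\end{theorem}

\begin{proof}
The output is an $(n,\alpha)$-URSC of elongation $\tau$ by Lemma~\ref{lem:sufficient}.

\medskip\noindent\textbf{Elongation.}
Inequality~\eqref{eq:g} fails at $1$, so $g\ge2$, and by minimality it fails at $g-1$. Hence $2^g<148g/\alpha$. Since $g\le2\cdot2^{g/2}$, this gives $2^{g/2}<296/\alpha$. Therefore $g=O(\log\frac2\alpha)$ and $h=O(\log\frac n\alpha)$. The first bound now follows from
\[
\tau(n,k)<2h\,4^{\lceil\log k\rceil}\,4^g<2h\,(2k)^2\left(\frac{148g}{\alpha}\right)^2 .
\]
For the second, note that $\log\frac n\alpha\le\log n\cdot\log\frac2\alpha$, and that $\alpha^\epsilon\log^3\frac2\alpha$ is bounded on $(0,1]$.

\medskip\noindent\textbf{Running time.}
The length $t=\tau(n,n)+1$ is polynomial in $n$ and $1/\alpha$. Drawing $\M$ takes $O(nt)$ operations, with $i$ fair random bits for each column and each block of $I_i$. Testing the property takes one pass over the rows for each triple $(j,j',s)$, so $O(n^2t^2)$ operations in total. By Lemma~\ref{lem:random}, each iteration succeeds independently with probability at least $1-n^{-6}$. Thus the first iteration is the last with that probability, and the expected number of iterations is less than 2.
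\end{proof}

\subsection{Codes of a prescribed length}\label{sec:length}

When $k$ is known to be much smaller than $n$, as in the beeping algorithms of~\cite{DK}, a shorter matrix is desirable. Changing the length changes the cyclic shifts, but Lemma~\ref{lem:sufficient} already accounts for this.

\begin{theorem}\label{thm:length}
Let $\M$ be the output of Algorithm~\ref{alg:main}, and let $\M'$ be obtained by keeping its first $t'$ rows if $t'\le t$, or by appending $t'-t$ zero rows if $t'>t$. Then $\M'$ satisfies the condition of Definition~\ref{def:ursc}, with shifts taken modulo $t'$, for every $2\le k\le n$ such that $\tau(n,k)<t'$.
\end{theorem}

\begin{proof}
Let $\bx$ be a column of $\M$, let $\bx'$ be the corresponding column of $\M'$, and let $0\le s<t'$. Suppose that the shift $\bx'(s)$, taken modulo $t'$, has a 1 in a row $r\le\tau(n,k)$. Then $\bx$ has a 1 in row $r+s$ or in row $r+s-t'$. So $\bx(s)\vee\bx(s-t')$, with shifts modulo $t$, has a 1 in row $r$.

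Consequently, on $[0,\tau(n,k)]$, the vector $\bz^*$ formed in $\M'$ is covered by the OR of $6(k-1)$ cyclic shifts of columns of $\M$ other than $\bc_j$. The two matrices agree on these rows, so Lemma~\ref{lem:sufficient} gives~\eqref{eq:ursc}.
\end{proof}

\section{Open Directions}

In Lemma~\ref{lem:sufficient}, each of the last $g$ stages is charged the same number of collisions. This is why $2^g$ must be of order $g/\alpha$ rather than $1/\alpha$, and it is the source of the factor $\log^2\frac2\alpha$ in Theorem~\ref{thm:main}. We do not know whether this factor is necessary when one code must serve all values of $k$.

For constant $\alpha$ and small $k$, a factor of $\log k$ still separates the elongation from the lower bound, as it does for classic superimposed codes. It would also be useful to have an explicit staged matrix with the Stage Collision Property, from which a station could compute any bit of its codeword in time polynomial in $\log(n/\alpha)$.

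\end{document}
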